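\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[H\"older continuity of damped waves]{On the H\"older continuity of nonlinearly damped waves and a structure acoustics model with sources of arbitrary growth}
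\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a De Giorgi--Nash theorem for a hyperbolic equation. If $2<m\le\frac{n+2}{n-2}$, every finite energy solution of $u_{tt}-\Div(A(x)\nabla u)+|u_t|^{m-1}u_t=0$ is H\"older continuous for $t>0$, even when $A$ is only bounded, measurable and elliptic. The upper limit on $m$ is sharp.

The result extends up to the elastic wall of the structural acoustic model studied by Feng, Guo and Rammaha, provided the damping of the plate grows faster than that of the wave. In that case, for every $m>2$ and bounded initial potential, we also prove well-posedness with no growth restriction on the sources. Solutions are global when the damping dominates, and the acoustic source may also be a restoring power of any order. Finally, we prove the a priori bound that the existing decay theory assumes when $m>5$.
\end{abstract}

\maketitle

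\section{Introduction}

\subsection{The Model}
Consider a gas in a chamber, one wall of which is a clamped plate. Let $\Om\subset\R^3$ be a smooth bounded domain with $\partial\Om=\overline{\G_0\cup\G}$, where the rigid wall $\G_0$ and the elastic wall $\G$ are disjoint, nonempty, connected and relatively open. The wall $\G$ is flat and has a smooth edge. The acoustic potential $u$ and the deflection $w$ satisfy
\begin{equation}\label{PDE}
\begin{cases}
u_{tt}-\Delta u+g_1(u_t)=f(u)&\text{in }\Om\times(0,T),\\
w_{tt}+\Delta^2w+g_2(w_t)+u_t|_\G=h(w)&\text{in }\G\times(0,T),\\
u=0\ \text{ on }\G_0,\qquad \partial_\nu u=w_t\ \text{ on }\G,\\
w=\partial_{\nu_\G}w=0\ \text{ on }\partial\G,\\
(u,u_t,w,w_t)(0)=(u_0,u_1,w_0,w_1).
\end{cases}
\end{equation}
The frictions $g_1,g_2$ grow like powers of orders $m,r$, and the typical source is $f(u)=|u|^{p-1}u$.

The theory of \eqref{PDE} in \cite{BR,FGR} has two limitations. Well-posedness requires $p\frac{m+1}{m}<6$. Also, when $m>5$, the decay theorem assumes of the unknown solution that
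\begin{equation}\label{apriori}
u\in L^\infty\big(\R^+;L^{\frac32(m-1)}(\Om)\big).
\end{equation}
Both limitations arise because the energy only places $u$ in $L^6(\Om)$. We show that superquadratic friction gives pointwise control of $u$.

The mechanism is as follows. A disturbance of amplitude $M$ and width $R$ relaxes against the friction in time $T=(M^{m-1}R^2)^{1/m}$, while a wave crosses it in time $R$. If $m>2$, then $R/T\to0$ as $R\to0$. On small scales inertia should therefore be negligible, and $u$ should behave like a solution of the parabolic equation $g_1(u_t)=\Delta u$.

Making this rigorous takes three steps. First, $u_{tt}$ is small only after averaging in time, and averaging does not commute with $g_1$. We control the commutator by the energy dissipated between two time translates of $u$ (Lemma \ref{lem:cacc}). Second, the Dirichlet energy of $(u-k)_+$ obeys no useful inequality. We truncate a weighted maximum of $u$ over time instead, and this function lies, up to a small error, in an \emph{elliptic} De Giorgi class (Lemma \ref{lem:max}). Third, the energy flux through $\G$ contains the trace $u_t|_\G$, which the energy does not control. We remove it by subtracting the plane wave that the plate radiates in the normal direction (subsection \ref{sec:reduce}).

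\subsection{Literature Overview}
Waves with monotone damping were treated by Lions and Strauss \cite{LS}. For
\begin{equation}\label{GT}
u_{tt}-\Delta u+|u_t|^{m-1}u_t=|u|^{p-1}u
\end{equation}
in three dimensions with $p\le3$, Georgiev and Todorova \cite{GT} proved global existence when $p\le m$, and blow-up of suitable solutions when $p>m$. Bociu and Lasiecka \cite{BL2,BL1} extended well-posedness up to $p=\frac{6m}{m+1}$. On the torus, Guo \cite{Guo} reached $p\le\min\{m,\frac23m+\frac53\}$. For restoring sources, Liu, Meng, Han and Zhang \cite{LMHZ} treated $p\le\min\{3m,5\}$ with $m\le5$.

Becklin and Rammaha \cite{BR} proved well-posedness of \eqref{PDE}. Feng, Guo and Rammaha \cite{FGR} developed its potential well theory, following Payne and Sattinger \cite{PS}. Their recent work on logarithmic sources \cite{FGR2} keeps the condition $p\frac{m+1}m<6$, and assumes $m\le5$ for decay. For the wave equation with supercritical damping and no source, Haraux and Tebou \cite{HT} obtained algebraic decay of strong solutions, and logarithmic decay of weak solutions with $u_0\in L^{m+1}$.

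The closest earlier results on smoothing are those of Joly, M\'etivier and Rauch \cite{JMR}, who constructed radial solutions whose singularities weaken after a focus, and of Todorova and Yordanov \cite{TY}, who derived space-time integrability from the damping. Pointwise bounds were obtained along characteristics by Haraux \cite{Ha} in one dimension, and by Wakasa and Yordanov \cite{WY} for smooth radial solutions. Our argument uses no symmetry, characteristics or dispersion.

Several tools are borrowed. The level set iteration and the measure shrinking argument are De Giorgi's \cite{DG}, and intrinsic scaling is DiBenedetto's \cite{DB}. Inheriting regularity scale by scale from a limit equation follows Avellaneda and Lin \cite{AL}. Our commutator resembles that of Constantin, E and Titi \cite{CET}, and mixed boundary conditions are handled with Lipschitz charts, as in Gr\"oger \cite{Gr}. For a related parabolic equation that is nonlinear in $u_t$, see Hynd and Lindgren \cite{HL}.

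\section{Preliminaries and main results}

\subsection{Notation}
We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $L^s(\Om)$ and $L^s(\G)$. Throughout, $n\ge3$, $m>2$, $2^*=\frac{2n}{n-2}$, and
\[
m'=\frac{m+1}m,\qquad\gamma=\frac2{m-1},\qquad\lambda=\frac{2(m+1)}{m-1},\qquad\beta=\frac{m-1}{2m}.
\]
These exponents satisfy
\begin{equation}\label{expo}
\lambda=\gamma(m+1)=2\gamma+2=\frac{m'}\beta,\qquad\frac1{m+1}+\frac12+\frac1\lambda=1,\qquad\frac{m'}2+\beta=1.
\end{equation}
A cylinder of size $(R,T)$ is a set $Q_{R,T}(x_0,t_0)=B_R(x_0)\times[t_0-T,t_0]$. We omit the point when it is the origin. For $Q=B\times I$, put
\[
\|v\|_Q=\Big(\fint_B\max_{t\in I}|v(x,t)|^{m+1}dx\Big)^{\frac1{m+1}},\qquad\osc(v;Q)=\min_{c\in\R}\|v-c\|_Q.
\]
This is applied only to functions that are continuous in $t$ for a.e.\ $x$. A \emph{cutoff} is a Lipschitz function with values in $[0,1]$ and compact support in $x$.

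We use the Fefferman--Phong inequality \cite{Fe,CF}. If $1<s\le\frac n2$, $P\ge0$, and $\rho^2(\fint_{B_\rho(x)}P^s)^{1/s}\le K$ for all balls, then
\begin{equation}\label{FP}
\int P\phi^2\le C(n,s)K\int|\nabla\phi|^2\qquad\text{for all }\phi\in H^1(\R^n).
\end{equation}

\subsection{Weak Solutions}
\begin{assumption}\label{ass}
The functions $g_1,g_2$ are continuous, nondecreasing and vanish at $0$. For some $0<a\le b$, $2<m<r$ and all $|s|\ge1$,
\[
a|s|^{m+1}\le g_1(s)s\le b|s|^{m+1},\qquad a|s|^{r+1}\le g_2(s)s\le b|s|^{r+1}.
\]
The sources $f,h$ belong to $C^1(\R)$.
\end{assumption}

The data lie in $\mathcal H=H^1_{\G_0}(\Om)\times L^2(\Om)\times H^2_0(\G)\times L^2(\G)$, where $H^1_{\G_0}(\Om)$ consists of the $H^1$ functions that vanish on $\G_0$.

\begin{defn}
A \emph{weak solution} of \eqref{PDE} on $[0,T]$ is a pair $(u,w)$ that takes the initial data, has $(u,u_t,w,w_t)\in C([0,T];\mathcal H)$, has $u_t\in L^{m+1}$, $w_t\in L^{r+1}$ and $f(u)\in L^{m'}$ in space-time, and satisfies
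\begin{align*}
\frac d{dt}\int_\Om u_t\phi+\int_\Om\big[\nabla u\cdot\nabla\phi+(g_1(u_t)-f(u))\phi\big]&=\int_\G w_t\phi,\\
\frac d{dt}\int_\G(w_t+u)\psi+\int_\G\big[\Delta w\Delta\psi+(g_2(w_t)-h(w))\psi\big]&=0
\end{align*}
in $\cD'(0,T)$, for all $\phi\in H^1_{\G_0}(\Om)\cap L^{m+1}(\Om)$ and $\psi\in H^2_0(\G)$.
\end{defn}

The quadratic energy and the dissipation are
\begin{gather*}
E(t)=\tfrac12\big(\|u_t\|_2^2+\|\nabla u\|_2^2+|w_t|_2^2+|\Delta w|_2^2\big),\\
D(t)=\int_0^t\!\!\int_\Om g_1(u_t)u_t+\int_0^t\!\!\int_\G g_2(w_t)w_t.
\end{gather*}

\begin{thm}[{\bf Weak solutions \cite{BR}}]\label{thm:BR}
Suppose Assumption \ref{ass} holds and
\begin{equation}\label{growth}
|f'(s)|\le C(1+|s|^{p-1}),\quad|h'(s)|\le C(1+|s|^{q-1}),\quad p,q\ge1,\quad pm'<6.
\end{equation}
Then \eqref{PDE} has a local weak solution, and
\begin{equation}\label{energy}
E(t)+D(t)=E(0)+\int_0^t\!\!\int_\Om f(u)u_t+\int_0^t\!\!\int_\G h(w)w_t.
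\end{equation}
It is unique if $p\le3$, or if $f\in C^2$, $|f''(s)|\le C(1+|s|^{p-2})$ and $u_0\in L^{3(p-1)/2}(\Om)$. If $p=q=1$, it is global and depends continuously on the data in $C([0,T];\mathcal H)$.
\end{thm}

The regularity theory concerns the more general equation
\begin{equation}\label{gen}
u_{tt}+\cL u+g(u_t+Z)=F,\qquad\cL u=-\Div(A(x)\nabla u),
\end{equation}
with zero Dirichlet data on an open set $\cO\subseteq\R^n$. Here $g$ satisfies the conditions imposed on $g_1$. The matrix $A$ is symmetric and measurable, with eigenvalues in $[\Lambda_0^{-1},\Lambda_0]$. We assume that, for some $c_\cO>0$,
\begin{equation}\label{density}
|B_\rho(x)\setminus\cO|\ge c_\cO|B_\rho|\qquad\text{for all }x\notin\cO,\ \rho>0.
\end{equation}
This covers $\R^n$, half-spaces and bounded Lipschitz domains. Functions are extended by zero outside $\cO$. A constant is \emph{structural} if it depends only on $n,m,a,b,\Lambda_0,c_\cO$.

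\begin{defn}\label{def:local}
Let $B$ be a ball, $I$ a compact interval, $F\in L^{m'}(B\times I)$ and $Z\in L^{m+1}(B\times I)$. A \emph{local solution} in $B\times I$ is a function
\[
u\in C(I;H^1(B)\cap L^{m+1}(B)),\qquad u_t\in C(I;L^2(B))\cap L^{m+1}(B\times I),
\]
such that $\zeta u(t)\in H^1_0(\cO)$ for all $\zeta\in C_c^\infty(B)$, and \eqref{gen} holds in the sense of distributions in $(B\cap\cO)\times I$.
\end{defn}

The ball $B$ may meet or contain $\partial\cO$, so statements about local solutions include boundary regularity.

\subsection{Potential Well}\label{sec:well}
Let $f=\mathsf F'$ and $h=\mathsf H'$, where $\mathsf F,\mathsf H\ge0$ are positively homogeneous of degrees $p+1$ and $q+1$. Assume $1<p<5$, $q>1$ and $pm'<6$. Put
\[
\mathcal J(u,w)=\tfrac12\big(\|\nabla u\|_2^2+|\Delta w|_2^2\big)-\int_\Om\mathsf F(u)-\int_\G\mathsf H(w).
\]
The total energy is $\mathcal E=\frac12(\|u_t\|_2^2+|w_t|_2^2)+\mathcal J$, and the depth of the well is $d=\inf_{(u,w)\ne0}\sup_{s\ge0}\mathcal J(su,sw)$. The stable set $\mathcal W_1$ consists of the origin and the pairs with $\mathcal J(u,w)<d$ and $\langle\mathcal J'(u,w),(u,w)\rangle>0$.

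\begin{thm}[{\bf Potential well solutions \cite{FGR}}]\label{thm:FGR}
If $(u_0,w_0)\in\mathcal W_1$ and $\mathcal E(0)<d$, the weak solution is global and $E+D$ is bounded.

Suppose also that $u_0\in L^{m+1}(\Om)$, that the data obey the smallness conditions $(u_0,w_0)\in\tilde{\mathcal W}_1^\delta$ and $\mathcal E(0)\le\Lambda(s^*-\delta)$ of \cite[Section 2]{FGR}, and that \eqref{apriori} holds if $m>5$. Then $E$ decays exponentially when $g_1,g_2$ are comparable to linear functions near $0$, and algebraically when they are comparable to powers.
\end{thm}

\subsection{Main Results}
Our first theorem concerns a single wave equation in any dimension.

\begin{thm}[{\bf H\"older continuity of damped waves}]\label{thm:A}
Let $m>2$, and let $u$ be a local solution of \eqref{gen} in $B\times[0,T]$ with $Z=0$. Let $F_0\in L^\infty(0,T;L^\ell(B))$ with $\ell>\frac n2$.
\begin{enumerate}[(i)]
\item Suppose $m\le\frac{n+2}{n-2}$ and $|F|\le F_0+C|u|^p$, where $1\le p<\frac{n+2}{n-2}$ and $pm'\le2^*$. Then $u$ is locally H\"older continuous in $B\times(0,T]$.
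\item If $m>\frac{n+2}{n-2}$, the same conclusion holds provided $|F|\le F_0$ and $u\in C([0,T];L^{n(m-1)/2}(B))$.
\item Let $m>\frac{n+2}{n-2}$ and $B\cap\cO\neq\emptyset$. There is $u_0$, compactly supported in $B\cap\cO$ and arbitrarily small in $H^1\cap L^{m+1}$, such that every local solution with data $(u_0,0)$ and $|F|\le F_0$ has $u(t)\notin L^{n(m-1)/2}_{\rm loc}(B)$ for all $t$.
\end{enumerate}
\end{thm}

The remaining theorems concern \eqref{PDE} under Assumption \ref{ass}.

\begin{thm}[{\bf Smoothing up to the elastic wall}]\label{thm:B}
If $m\le5$ and \eqref{growth} holds, then for every weak solution on $[0,T]$, the function $u$ is locally H\"older continuous in $\overline\Om\times(0,T]$.
\end{thm}

\begin{thm}[{\bf Well-posedness for sources of arbitrary growth}]\label{thm:C}
Let $u_0\in L^\infty(\Om)$. Then \eqref{PDE} has a unique maximal weak solution, on $[0,T_{\max})$, for which $u$ is bounded on $\Om\times[0,T]$ whenever $T<T_{\max}$. It satisfies \eqref{energy}, and $u$ is locally H\"older continuous in $\overline\Om\times(0,T_{\max})$.

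For each $K$ there is $t_0>0$ such that all solutions with $E(0)+\|u_0\|_\infty\le K$ exist on $[0,t_0]$ and depend continuously on their data in $\mathcal H$.

Moreover, $T_{\max}=\infty$ if $|h(s)|\le C(1+|s|^r)$ and either
\begin{enumerate}[(a)]
\item $|f(s)|\le C(1+|s|^m)$, or
\item $f(s)/(|s|^{p-1}s)\to-c_f$ as $|s|\to\infty$, for some $c_f>0$ and $1<p<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}[{\bf Boundedness and pointwise decay in the potential well}]\label{thm:D}
In the setting of subsection \ref{sec:well}, let $(u_0,w_0)\in\mathcal W_1$ and $\mathcal E(0)<d$. If $u_0\in L^\infty(\Om)$, then $u\in L^\infty(\Om\times\R^+)$. In particular, hypothesis \eqref{apriori} of Theorem \ref{thm:FGR} is satisfied.

If $u_0\in L^\infty(\Om)$ or $m\le5$, there are $C,\sigma>0$ such that $\|u(t)\|_\infty\le CE(t)^\sigma$ for $t\ge1$.
\end{thm}

\begin{rmk}
The proof of Theorem \ref{thm:C} also applies to the Dirichlet problem for $u_{tt}+\cL u+g(u_t)=f(u)$ in a bounded Lipschitz domain of $\R^n$. One omits the plate and the charts, and uses \cite{LS} in place of Theorem \ref{thm:BR}. Thus, for bounded $u_0$ and $m>2$, equation \eqref{GT} has a unique global solution, bounded on finite time intervals, for all $1\le p\le m$ and all $n\ge3$.
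\end{rmk}

\begin{rmk}
The condition $r>m$ is used only at the elastic wall, and we do not know whether it is necessary. Away from $\overline\G$, Theorem \ref{thm:A} gives the conclusion of Theorem \ref{thm:B} for all $r\ge1$. We make no claim for $m\le2$, where inertia is not negligible on small scales.
\end{rmk}

\section{Local energy estimates}

\subsection{Intrinsic scaling}
Replacing $g(s)$ by $g(\pm1)|s|^m$ for $0\le\pm s\le1$ changes $F$ by a function bounded by $b$. We do this once and for all, so that the bounds on $g(s)s$ hold for every $s$.

For $R,T>0$, put
\[
M=M(R,T)=(T^m/R^2)^{\frac1{m-1}}=T^{\frac m{m-1}}R^{-\gamma}.
\]
The \emph{rescaling} $U(x,t)=u(x_0+Rx,t_0+Tt)/M$ solves
\begin{equation}\label{N}
\e^2U_{tt}+\cL U+G(U_t+Z)=F,\qquad\e=R/T.
\end{equation}
Here $G(s)=(T/M)^mg(Ms/T)$, while $Z$ and $F$ have been multiplied by $T/M$ and $(T/M)^m=R^2/M$, respectively. The structural constants are unchanged, and $-U$ solves an equation of the same type. Let
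\[
\cN(Q)=\Big(\fint_Q|F|^{m'}+|Z|^{m+1}\Big)^{\frac1{m+1}}.
\]
We call \eqref{N} \emph{$\eta$-small} if $\e\le\eta$ and $\cN(Q)\le\eta$ for all cylinders of size $(1,1)$ in its domain. The rescaled equation is $\eta(R,T)$-small, where
\[
\eta(R,T)=\frac RT+\frac TM\sup_Q\cN(Q),
\]
the supremum being over cylinders of size $(R,T)$ in the domain of $u$.

A \emph{gauge of exponent $\delta>0$} is a function $\Pi$ such that
\begin{equation}\label{gauge}
\eta(R,T)\le\Pi(R,M(R,T)),\qquad\Pi(\rho R,\mu M)\le\rho^\delta\max\{1,\mu^{-1}\}\,\Pi(R,M)
\end{equation}
for all $R,\rho\in(0,1]$ and $T,M,\mu>0$. If $Z=0$ and $\sup_t\|F(t)\|_{L^\ell}\le\Phi$, then H\"older's inequality gives
\begin{equation}\label{etaF}
\eta(R,T)\le R^{\frac{m-2}m}M^{-\frac{m-1}m}+C\big(\Phi R^{2-n/\ell}/M\big)^{\frac1m}.
\end{equation}
Hence, for $\ell>\frac n2$, there is a gauge of the form $CR^\delta(1+1/M)$.

\subsection{The averaged equation}
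Let $Y$ have the regularity and boundary values of a local solution, and let $\e^2Y_{tt}+\cL Y=H\in L^{m'}$. Put $\mathsf e=\frac12(\e^2Y_t^2+A\nabla Y\cdot\nabla Y)$. For a cutoff $\psi(x,t)$, on any time interval,
\begin{align}
\Big[\int\psi\,\mathsf e\Big]&=\iint\big(\psi_t\,\mathsf e-Y_tA\nabla Y\cdot\nabla\psi+\psi HY_t\big),\label{I1}\\
\iint\psi A\nabla Y\cdot\nabla Y&=-\Big[\e^2\!\int\psi Y_t(Y-c)\Big]+\e^2\iint\psi Y_t^2\notag\\
&\quad+\iint(Y-c)\big(\e^2\psi_tY_t-A\nabla Y\cdot\nabla\psi+\psi H\big).\label{I2}
\end{align}
In \eqref{I2}, either the constant $c$ is zero or $\psi$ is supported in $\cO$. Both identities follow by averaging the equation in time, testing with $\psi$ times the average of $Y_t$ or of $Y-c$, and passing to the limit. We also use
\[
G(s+Z)s\ge C^{-1}|s|^{m+1}-C|Z|^{m+1},\qquad|G(s+Z)|\le C(|s|^m+|Z|^m).
\]

\begin{lem}\label{lem:frozen}
If $u$ is a local solution of \eqref{gen} in $B_{2\rho}\times I$, with $I=[t_0,t_1]$, then
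\begin{multline*}
\int_{B_\rho}\max_I|u-u(t_0)|^{m+1}\\
\le C_{|I|}\Big(\rho^{n-\lambda}+\int_{B_{2\rho}}(u_t^2+|\nabla u|^2)(t_0)+\int_I\!\int_{B_{2\rho}}(|F|^{m'}+|Z|^{m+1})\Big).
\end{multline*}
\end{lem}

\begin{proof}
Use \eqref{I1} with $\psi=\zeta(x)^\lambda$, where $\zeta=1$ on $B_\rho$ and $|\nabla\zeta|\le2/\rho$. By \eqref{expo} and Young's inequality, for any $\mu>0$,
\[
\zeta^{\lambda-1}|\nabla\zeta||u_t||\nabla u|\le\mu\zeta^\lambda|u_t|^{m+1}+\zeta^\lambda|\nabla u|^2+C_\mu|\nabla\zeta|^\lambda.
\]
Gronwall's inequality then bounds $\iint\zeta^\lambda|u_t|^{m+1}$ by the stated right-hand side. Finally, $\max_I|u-u(t_0)|^{m+1}\le|I|^m\int_I|u_t|^{m+1}$.
\end{proof}

For a solution $U$ of \eqref{N}, write $\bar v(t)=\fint_0^\e v(t-s)\,ds$, $V=\bar U$ and $\bar G=\overline{G(U_t+Z)}$. Then $V$ is $C^1$ in time with values in $H^1\cap L^{m+1}$, and $C^2$ with values in $L^2$. At every time,
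\begin{equation}\label{avg}
\cL V=\bar F-\e^2V_{tt}-\bar G.
\end{equation}
Define the commutator and the remainder
\[
\cD=\overline{G(U_t+Z)(U_t+Z)}-\bar G\,(V_t+\bar Z),\qquad\cR=\cD+|\e^2V_{tt}|^{m'}+|\bar Z|^{m+1}.
\]
Both are continuous in time with values in $L^1$. Averaging the inequality $(G(U_t+Z)-G(s))(U_t+Z-s)\ge0$ gives
\begin{equation}\label{minty}
(\bar G-G(s))(V_t+\bar Z-s)\ge-\cD\qquad\text{for all }s\in\R.
\end{equation}
In particular, $\cD\ge0$.

\begin{lem}\label{lem:cacc}
Fix $\rho,\tau,\mu,K>0$, and put $Q^j=Q_{\rho+j\mu,\tau+j\mu}$. Let $U$ be a local solution of \eqref{N} in $Q^5$, with $\e\le\min\{1,\mu\}$ and $\cN(Q^5)\le K$. Suppose that $\sup_t\int_{B_{\rho+5\mu}}|U-c|^{m+1}\le K$ for some constant $c$. Then, with all integrals restricted to $Q^3$,
\begin{equation}\label{cacc}
\sup_t\int(\e^2U_t^2+|\nabla U|^2)+\iint|U_t|^{m+1}\le C.
\end{equation}
Moreover,
\begin{equation}\label{defect}
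\|U-V\|_{Q^0}\le C\e^{1/2},\qquad\iint_{Q^0}\cR\le C\big(\e^{1/4}+\|Z\|_{L^{m+1}(Q^5)}+\varphi\big),
\end{equation}
where $\varphi=\sup_{s,s'\in[0,\e]}\|F(\cdot-s)-F(\cdot-s')\|_{L^{m'}(Q^1)}$, the shifts being in time. The constant $C$ depends only on the structure and on $\rho,\tau,\mu,K$.
\end{lem}

\begin{proof}
If $B_{\rho+4\mu}\not\subset\cO$, then $|c|\le C$ by \eqref{density}, and we may take $c=0$. So \eqref{I2} is available in either case. Let $\zeta$ be a cutoff equal to $1$ on $Q^3$ and vanishing near the bottom and sides of $Q^4$. Put
\[
X_1=\sup_t\int\zeta^{m+1}(\e^2U_t^2+|\nabla U|^2),\quad X_2=\iint|\zeta U_t|^{m+1},\quad X_3=\iint\zeta^m|\nabla U|^2.
\]
Use \eqref{I1} with $\psi=\zeta^{m+1}$ and \eqref{I2} with $\psi=\zeta^m$. Since $m>2$, H\"older's inequality gives
\[
X_1+X_2\le C\big(X_3+X_2^{\frac2{m+1}}+1\big),\qquad X_3\le C\big(X_1^{\frac12}+X_3^{\frac12}+X_2^{\frac m{m+1}}+1\big).
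\]
Young's inequality yields \eqref{cacc}. The first bound in \eqref{defect} follows from
\[
|U(t)-U(t-s)|\le s^{\frac m{m+1}}\Big(\int|U_t|^{m+1}dt\Big)^{\frac1{m+1}}.
\]

Now fix $s,s'\in[0,\e]$. Write $[v]=v(\cdot-s)-v(\cdot-s')$, $Y=[U]$ and $\Xi=[G(U_t+Z)]$. Then $\e^2Y_{tt}+\cL Y=[F]-\Xi$ in $Q^2$. There $Y$ obeys \eqref{cacc}, $\Xi$ is bounded in $L^{m'}$, and $\sup_t\|Y(t)\|_{L^{m+1}}\le C\e^{1/2}$. Hence \eqref{I2}, with $c=0$, gives
\[
\iint_{Q^1}|\nabla Y|^2\le C\e^{1/2}.
\]
Apply \eqref{I1} with $\psi=1$ on $Q^0$ and $\psi=0$ near the bottom and sides of $Q^1$. Dropping the final energy, we obtain
\begin{align*}
\iint\psi\,\Xi Y_t&\le C\iint_{Q^1}\big(\e^2Y_t^2+|\nabla Y|^2+|Y_t||\nabla Y|+|[F]||Y_t|\big)\\
&\le C(\e^{1/4}+\varphi).
\end{align*}
Also $\iint\psi\,\Xi[Z]\le C\|Z\|_{L^{m+1}(Q^5)}$. The function $\Xi\,(Y_t+[Z])$ is nonnegative, and its mean over $s,s'$ is $2\cD$. This bounds $\cD$. Finally, $\e^2V_{tt}=\e(U_t(t)-U_t(t-\e))$ is $O(\e)$ in $L^{m+1}(Q^0)$.
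\end{proof}

In particular, suppose that \eqref{N} is $\eta$-small, $\eta\le1$, and $Q^5$ is covered by a bounded number of unit cylinders in its domain. Then Lemma \ref{lem:cacc} gives
\begin{equation}\label{defect2}
\iint_{Q^0}\big(\cR+|\bar F|^{m'}\big)\le C\eta^{1/4}.
\end{equation}

\subsection{An estimate for the maximum over time}
Put $b_1=2^{m+1}b$.

\begin{lem}\label{lem:max}
Let $U$ be a local solution of \eqref{N} in $B\times[t_0-\e,t_1]$, and let $I=[t_0,t_1]$. Let $k\ge0$ and $\chi,c\in C^1(I)$, with $0<\chi\le1$. Assume that $c\ge0$ or $B\subset\cO$. Define
\begin{gather*}
X=\chi(V-c)-k,\qquad W=\max_{t\in I}X(t)_+,\qquad W_0=X(t_0)_+,\\
\xi=\frac{\chi'}\chi(V-c)-c',\qquad\Sigma=(\bar F+b_1\xi_+^m)_+.
\end{gather*}
Then $W\in H^1_{\rm loc}(B)$. For every cutoff $\zeta(x)$ in $B$, with $\cA(t)=\{X(t)\ge0,\ \zeta>0\}$,
\begin{multline}\label{max}
\int\zeta^\lambda\Big(|\nabla W|^2+\frac{(W-W_0)^{m+1}}{|I|^m}\Big)\le C\int\zeta^\lambda|\nabla W_0|^2\\
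+C\int_I\!\int_{\cA(t)}\chi^2\zeta^\lambda(\Sigma^{m'}+\cR)+C\|\nabla\zeta\|_\infty^\lambda\Big(\int_I\big(\chi^2|\cA(t)|\big)^\beta dt\Big)^{1/\beta},
\end{multline}
where $C$ is structural.
\end{lem}

\begin{proof}
\emph{Step 1: a pointwise inequality.} Let $y\in\R$ and $0<P\le V_t+y$. Put $y'=y-\bar Z$ and $s=\frac P2-y'$. Then $V_t+\bar Z-s\ge\frac P2$, so \eqref{minty} gives $\bar GP\ge G(s)P-2\cD$.

If $y'\le\frac P4$, then $G(s)\ge a(P/4)^m$. Otherwise $G(s)\ge-b(y')^m$. In both cases,
\[
G(s)\ge a(P/4)^m-2b(y')_+^m\ge a(P/4)^m-b_1y_+^m-b_1|\bar Z|^m.
\]
By Young's inequality, there is a structural $a_1>0$ such that
\begin{equation}\label{point}
(\bar F-\e^2V_{tt}-\bar G)P\le-a_1P^{m+1}+C(\bar F+b_1y_+^m)_+^{m'}+C\cR.
\end{equation}

\emph{Step 2: the discrete maximum.} Divide $I$ into equal steps $s_i=t_0+i\tau$, and write $\chi_i=\chi(s_i)$. Put
\[
W_i=\max\{W_{i-1},X(s_i)\},\qquad P_i=\frac{W_i-W_{i-1}}{\tau\chi_i}\ge0.
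\]
Define $\xi_i$ by $X(s_i)-X(s_{i-1})=\tau\chi_i(V_t(s_i)+\xi_i)$. Since $X_t=\chi(V_t+\xi)$, we have $\max_i\|\xi_i-\xi(s_i)\|_{L^{m+1}}\to0$ as $\tau\to0$.

On $\{P_i>0\}$ we have $W_i=X(s_i)>0$, and therefore
\[
\nabla W_i=\chi_i\nabla V(s_i),\qquad P_i\le V_t(s_i)+\xi_i.
\]
Almost everywhere else, $P_i$ and $\nabla P_i$ vanish. The function $\zeta^\lambda P_i$ lies in $H^1_0(B\cap\cO)\cap L^{m+1}$, so \eqref{avg} at time $s_i$ gives
\[
\int A\nabla W_i\cdot\nabla(\zeta^\lambda P_i)=\chi_i\int\zeta^\lambda(\bar F-\e^2V_{tt}-\bar G)P_i.
\]
Put $Y_i=\frac12\int\zeta^\lambda A\nabla W_i\cdot\nabla W_i$ and $D_i=\chi_i^2\int\zeta^\lambda P_i^{m+1}$. Let $\Sigma_i$ be $\Sigma(s_i)$ with $\xi_i$ in place of $\xi(s_i)$. Convexity and \eqref{point} yield
\begin{align*}
\frac{Y_i-Y_{i-1}}\tau&\le\chi_i\int\zeta^\lambda A\nabla W_i\cdot\nabla P_i\\
&\le-a_1D_i+C\chi_i^2\int_{\cA(s_i)}\zeta^\lambda(\Sigma_i^{m'}+\cR)+C\chi_i\int\zeta^{\lambda-1}|\nabla\zeta||\nabla W_i|P_i.
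\end{align*}
By \eqref{expo}, the last term is at most
\[
C\|\nabla\zeta\|_\infty Y_i^{\frac12}D_i^{\frac1{m+1}}\big(\chi_i^2|\cA(s_i)|\big)^{\frac1\lambda}\le\frac{a_1}2D_i+C\|\nabla\zeta\|_\infty^{m'}Y_i^{1-\beta}\big(\chi_i^2|\cA(s_i)|\big)^\beta.
\]
Sum in $i$, and absorb $\max_iY_i$ by Young's inequality. This bounds $\max_iY_i+\tau\sum_iD_i$ by the right-hand side of \eqref{max}, with Riemann sums in place of the time integrals and $\Sigma_i$ in place of $\Sigma$. Since $\chi\le1$, H\"older's inequality also gives $\int\zeta^\lambda(W_i-W_0)^{m+1}\le|I|^m\tau\sum_jD_j$.

\emph{Step 3: the limit.} As $\tau\to0$, the last $W_i$ tends to $W$ a.e.\ and in $L^{m+1}$. The left-hand side of \eqref{max} is weakly lower semicontinuous. On the right, $X$, $\Sigma^{m'}$ and $\cR$ are continuous in time with values in $L^1$, and $\cA(t)$ is defined by the closed condition $X(t)\ge0$. The time integrands are therefore bounded and upper semicontinuous. By Fatou's lemma, the upper limits of their Riemann sums do not exceed their integrals.
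\end{proof}

We combine this estimate with a form of De Giorgi's iteration that tolerates an error.

\begin{lem}\label{lem:DG}
For $K,\varrho>0$ there is $\nu_0\in(0,1]$ with the following property. Let $e\ge0$. Suppose that, for $1\le k\le2$ and $\varrho\le\rho<\rho'\le2\varrho$,
\[
\int_{B_\rho}|\nabla(S-k)_+|^2\le\frac K{(\rho'-\rho)^\lambda}\Big(\int_{B_{\rho'}}(S-k)_+^2+|\{S\ge k\}\cap B_{\rho'}|^{1-\frac1n}+e\Big).
\]
If $\int_{B_{2\varrho}}(S-1)_+^2\le\nu_0$, then $\int_{B_\varrho}(S-2)_+^2\le e$.
\end{lem}

\begin{proof}
Let $k_i=2-2^{-i}$, $B^i=B_{\varrho(1+2^{-i})}$ and $Y_i=\int_{B^i}(S-k_i)_+^2$. If the conclusion fails, then $e<\inf_iY_i\le Y_0\le1$. We have $\mu_i:=|\{S\ge k_{i+1}\}\cap B^i|\le4^{i+1}Y_i$. By the H\"older and Sobolev inequalities,
\[
Y_{i+1}\le C\mu_i^{2/n}\|(S-k_{i+1})_+\|_{H^1(B^{i+1})}^2\le C^{i+1}Y_i^{1+1/n}.
\]
For small $\nu_0$ this forces $Y_i\to0$, a contradiction.
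\end{proof}

\section{H\"older continuity}

This section proves Theorem \ref{thm:A}. We first show that a scale invariant bound confines the solution to an interval, up to a small error. We then shrink the interval.

\subsection{Approximate boundedness}
\begin{lem}\label{lem:bdd}
There is a structural $K_0\ge1$ such that, for each $\eta>0$, there are $L_0\in\mathbb N$ and $\eta'>0$ with the following property. Let $U$ solve an $\eta'$-small equation \eqref{N} in $Q_{8,L_0+1}$, and suppose
\begin{equation}\label{crit}
\osc(U;Q_{\rho,1}(x,t))\le\rho^{-\gamma}\qquad\text{for }\rho\le1,\ (x,t)\in Q_{7,L_0}.
\end{equation}
Then $\|\dist(U,J)\|_{Q_{1,1}}\le\eta$ for some interval $J$ of length $2K_0$.
\end{lem}

\begin{proof}
All constants $C$ in this proof are structural.

\emph{Step 1: a moving reference level.} For $0\le j\le L_0$, let $c_j$ attain $\osc(U;Q_{1,1}(0,-j))$. Compare the optimal constants along dyadic radii, and then along a chain of unit balls. This gives
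\[
\|U-c_j\|_{Q_{\rho,1}(x,-j)}\le C\rho^{-\gamma}\qquad(x\in B_7,\ \rho\le1).
\]
Consecutive time intervals share an endpoint, so $|c_j-c_{j+1}|\le C$. Choose $c\in C^1([-L_0,0])$ with $c(-j)=c_j$ and $|c'|\le C$. If $B_6\not\subset\cO$, then $|c|\le C$ by \eqref{density}.

For $0\le j<L_0$, put $N_j=\max_{[-j-1,-j]}|V-c|$. Then $\fint_{B_\rho(x)}N_j^{m+1}\le C\rho^{-\lambda}$ on the same balls. Apply \eqref{FP} to $N_j^{m-1}1_{B_6}$, with $s=\min\{\frac{m+1}{m-1},\frac n2\}$, to get
\begin{equation}\label{FPN}
\int N_j^{m-1}\phi^2\le C\int|\nabla\phi|^2,\qquad\phi\in H^1_0(B_6).
\end{equation}
Lemma \ref{lem:cacc} and \eqref{defect2} apply on each $B_6\times[-j-1,-j]$, with $\mu=\frac15$.

\emph{Step 2: a De Giorgi class.} Let $\kappa\in(0,1]$ be small and $k_0>0$ large, with $c+k_0\ge0$ if $B_6\not\subset\cO$. On $I=[-L_0,0]$, put
\[
\omega(t)=\frac1{1+\kappa|t|},\qquad\chi=\omega^{\frac m{m-1}},\qquad v=V-c-k_0,\qquad S=\max_I\chi v.
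\]
Apply Lemma \ref{lem:max} in $B_6$, with the level $c+k_0$ and $1\le k\le3$. Then $W=(S-k)_+$. Let $\mu=|\{S\ge k,\ \zeta>0\}|$. For $t\in[-j-1,-j]$, we have $S\ge k$ and $\chi N_j\ge1$ on $\cA(t)$. Hence
\begin{equation}\label{At}
|\cA(t)|\le\min\{\mu,C\chi^{m+1}\}\le C\mu^{1-\frac1n}\omega^{\frac1n}.
\end{equation}
Since $\chi^{2\beta}=\omega$, the last term of \eqref{max} is at most $C_\kappa\|\nabla\zeta\|_\infty^\lambda\mu^{1-1/n}$.

Next, $0\le\chi'/\chi\le2\kappa\omega$. So on $\cA(t)$,
\[
\Sigma^{m'}\le C\big(|\bar F|^{m'}+1+(\kappa\omega v)^{m+1}\big).
\]
Where $\chi v\ge2k$ we have $\chi v\le2W$, and elsewhere $\chi v\le6$. Thus
\[
\chi^2(\omega v)^{m+1}\le4\omega^{m+1}N_j^{m-1}W^2+C\omega\qquad\text{on }\cA(t).
\]
Using \eqref{FPN}, \eqref{At}, \eqref{defect2}, $\chi^2\le\omega$ and $\int_I\omega^{m+1}\le1/\kappa$, we obtain
\[
\int_I\!\int_{\cA(t)}\chi^2\zeta^\lambda(\Sigma^{m'}+\cR)\le C\kappa^m\int|\nabla(\zeta^{\lambda/2}W)|^2+C_\kappa\mu^{1-\frac1n}+CL_0(\eta')^{1/4}.
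\]
By \eqref{cacc}, the initial term in \eqref{max} is at most $C\chi(-L_0)^2$. Fix a structural $\kappa$ so small that the gradient term can be absorbed. With $e=\chi(-L_0)^2+L_0(\eta')^{1/4}$, we arrive at
\begin{equation}\label{class}
\int|\nabla(\zeta^{\lambda/2}W)|^2\le C(1+\|\nabla\zeta\|_\infty^\lambda)\Big(\int_{\{\zeta>0\}}W^2+\mu^{1-\frac1n}+e\Big).
\end{equation}
The constant does not depend on $k_0$ or $L_0$.

\emph{Step 3: conclusion.} We have
\[
\int_{B_4}S_+^2\le\sum_j\chi(-j)^2\int_{B_4}(N_j-k_0)_+^2\le Ck_0^{1-m}.
\]
For a structural $k_0$, Lemma \ref{lem:DG} therefore gives $\int_{B_2}(S-2)_+^2\le e$. We may assume $e\le1$. Take $k=3$ in \eqref{class}, with $\zeta$ supported in $B_2$ and equal to $1$ on $B_1$. The right-hand side is then at most $Ce^{1-1/n}$.

On $[-1,0]$ we have $\chi\ge\frac14$, so $(v-12)_+\le\min\{N_0,4(S-3)_+\}$. By \eqref{FPN},
\[
\int_{B_1}\max_{[-1,0]}(v-12)_+^{m+1}\le16\int N_0^{m-1}\zeta^\lambda(S-3)_+^2\le Ce^{1-\frac1n}.
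\]
The same argument applies to $-U$, with the level $-c$. Take $K_0=k_0+12+C$, where $|c'|\le C$, and $J=[c_0-K_0,c_0+K_0]$. By \eqref{defect}, it remains to choose $L_0$ large and then $\eta'$ small.
\end{proof}

\subsection{Reduction of the oscillation}
\begin{lem}\label{lem:osc}
There are structural $\varsigma\in(\frac12,1)$ and $\tau_0\in(0,\frac14]$ such that, for each $\eta>0$, there is $\eta'>0$ with the following property. Let $U$ solve an $\eta'$-small equation \eqref{N} in $Q_{1,1}$, and let $\|\dist(U,J)\|_{Q_{1,1}}\le\eta'$ for an interval $J$ of length $1$. Then
\[
\|\dist(U,J')\|_{Q_{1/48,\tau_0}}\le\eta
\]
for an interval $J'$ of length $\varsigma$.
\end{lem}

\begin{proof}
We write $o(1)$ for quantities that tend to zero with $\eta'$, uniformly in $U$. They may depend on the parameter $\omega$ introduced below. Let $c_0$ be the midpoint of $J$. Lemma \ref{lem:cacc} applies on $Q_{3/4,1/2}$ with $\mu=\frac1{20}$. The function
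\[
N=\max_{[-1/2,0]}\big(V-c_0-\tfrac12\big)_+
\]
satisfies $\int_{B_1}N^{m+1}=o(1)$.

If $B_{1/8}\subset\cO$, put $\varrho=\frac1{24}$ and choose the sign of $U$ so that $V(0)\le c_0$ on at least half of $B_\varrho$. Otherwise put $\varrho=\frac14$ and choose the sign so that $c_0\ge0$. By \eqref{density}, in both cases $V(0)\le c_0$ on a structural fraction of $B_\varrho$. In both cases, levels above $c_0$ are admissible for Lemma \ref{lem:max} in $B_{3\varrho}$.

\emph{Step 1: a function of $x$ alone.} Test \eqref{avg} with $\zeta(V-c_0-\frac12)_+$, where $\zeta$ is a cutoff in $B_{3\varrho}$ equal to $1$ on $B_{2\varrho}$. The right-hand side of \eqref{avg} and $\nabla V$ are bounded in $L^{m'}(Q_{3/4,1/2})$. So there is $t_0\in[-\frac12,-\frac14]$ with
\begin{equation}\label{init}
\int_{B_{2\varrho}}\big|\nabla\big(V(t_0)-c_0-\tfrac12\big)_+\big|^2=o(1).
\end{equation}
For $\Theta\ge16$, put
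\[
c(t)=c_0+\Theta|t|^{\frac m{m-1}},\qquad S=\max_{[t_0,0]}(V-c).
\]
Then $S\le\frac12+N$ and $c(t_0)\ge c_0+1$.

We have $V(t)-V(0)\le|t|^{m/(m+1)}H$, where $H^{m+1}=\int_{-1/2}^0|V_t|^{m+1}dt$ is bounded in $L^1(B_\varrho)$. By Chebyshev's inequality, $V(0)\le c_0$ and $H\le C$ on a structural fraction of $B_\varrho$. Fix a structural $\Theta$ such that $C|t|^{m/(m+1)}-\Theta|t|^{m/(m-1)}\le\frac14$ for all $t$. Then
\begin{equation}\label{fraction}
|\{S\le\tfrac14\}\cap B_\varrho|\ge C^{-1}.
\end{equation}

Let $0<\omega\le\frac14$ and $\frac12-\omega\le k\le\frac12$. Apply Lemma \ref{lem:max} with $\chi=1$. The initial term is $o(1)$ by \eqref{init}. If $|t|\ge\omega^{2\beta}$, then $N\ge\omega$ on $\cA(t)$, so $|\cA(t)|=o(1)$. If $|t|\le\omega^{2\beta}$, then $|c'|^{m+1}\le C\omega^{m'}$. Since $m'+2\beta=2$, we obtain, for $\rho<\rho'\le2\varrho$,
\begin{equation}\label{class2}
\int_{B_\rho}|\nabla(S-k)_+|^2\le\frac C{(\rho'-\rho)^\lambda}\big(\omega^2|\{S\ge k\}\cap B_{\rho'}|+o(1)\big).
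\end{equation}

\emph{Step 2: shrinking the level sets.} For $j\ge2$, let $k_j=\frac12-2^{-j}$ and $\mu_j=|\{S>k_j\}\cap B_\varrho|$. By \eqref{fraction}, Poincar\'e's inequality in $L^1(B_\varrho)$ applies to $\min\{(S-k_j)_+,2^{-j-1}\}$. Together with \eqref{class2}, it gives
\[
2^{-j-1}\mu_{j+1}\le C(\mu_j-\mu_{j+1})^{1/2}\big(2^{-j}+o(1)\big).
\]
Given $j_0$, take $\eta'$ so small that these errors are at most $2^{-j}$ for $j<j_0$. Squaring and summing yields $(j_0-2)\mu_{j_0}^2\le C$.

Put $\omega=2^{-j_0}$ and $\tilde S=1+2(S-k_{j_0})/\omega$. By \eqref{class2}, $\tilde S$ satisfies the inequality of Lemma \ref{lem:DG} in $B_\varrho$, with $K$ independent of $j_0$ and $e=o(1)$. Also $\int_{B_\varrho}(\tilde S-1)_+^2\le8\mu_{j_0}+o(1)$. For a structural $j_0$, we conclude that
\[
\int_{B_{\varrho/2}}\big(S-\tfrac12+\tfrac\omega2\big)_+^2=o(1).
\]
Since $(S-\frac12+\frac\omega2)_+\le1+N$, the same holds with the exponent $m+1$.

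Define $\tau_0$ by $\Theta\tau_0^{m/(m-1)}=\frac\omega4$. On $[-\tau_0,0]$ we have $V\le c_0+S+\frac\omega4$. By \eqref{defect}, the lemma holds with $J'=[c_0-\frac12,c_0+\frac12-\frac\omega4]$.
\end{proof}

\subsection{Iteration over scales}
\begin{prop}\label{prop:iter}
Let $\delta>0$. There are $\eta_0,\theta,\vartheta,\alpha\in(0,\frac12]$ and $L,C_0\ge1$, depending only on $\delta$ and the structure, such that $M(\theta,\vartheta)\le\frac12$ and the following holds. Let $u$ be a local solution of \eqref{gen} in $Q_{LR,LT}$, with $R\le1$. Suppose that
\begin{equation}\label{start}
\osc(u;Q)\le M(\rho,T)\quad\text{for all }Q\subset Q_{LR,LT}\text{ of size }(\rho,T),\ \rho\le R.
\end{equation}
Put $R_i=\theta^iR$ and $T_i=\vartheta^iT$.
\begin{enumerate}[(i)]
\item If $\eta(\rho,T_j)\le\eta_0$ whenever $j<i$ and $\rho\le R_j$, then
\begin{equation}\label{Pi}
\osc(u;Q_{\rho,T_i}(x,t))\le M(\rho,T_i)\qquad\text{for all }\rho\le R_i,
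\end{equation}
at every $(x,t)\in Q_{R,T}$.
\item If $\Pi$ is a gauge of exponent $\delta$ and $\Pi(R,M(R,T))\le\eta_0$, then in $Q_{R,T}$,
\[
|u(x,t)-u(x',t')|\le C_0M(R,T)\Big(\frac{|x-x'|}R+\frac{|t-t'|}T\Big)^\alpha.
\]
\end{enumerate}
Hypothesis \eqref{start} holds in particular when $|u|\le M(R,T)$.
\end{prop}

\begin{proof}
Define $\rho_0\le1$ by $M(\rho_0,1)=2K_0$. For $\rho_1\le\frac1{48}$, define $\tau_1$ by $M(\rho_1,\tau_1)=\varsigma$, that is, $\tau_1=\varsigma^{(m-1)/m}\rho_1^{2/m}$. Since $m>2$, we can choose $\rho_1$ so that $\rho_1\le\tau_1\le\tau_0$ and $\rho_1^\delta\le\varsigma$. Choose $j_0$ with $2K_0\varsigma^{j_0}\le\frac12$, and put $\theta=\rho_0\rho_1^{j_0}$ and $\vartheta=\tau_1^{j_0}$. Since $M$ is multiplicative,
\begin{equation}\label{theta}
\theta\le\vartheta,\qquad\theta^\delta\le M(\theta,\vartheta)=2K_0\varsigma^{j_0}\le\tfrac12.
\end{equation}

Let $U$ solve an $\eta_0$-small equation and satisfy \eqref{crit}. For $0\le j\le j_0$, let $U^j$ be its rescaling by $(\rho_0\rho_1^j,\tau_1^j)$. It solves a $C\eta_0$-small equation. Put $d_j=\inf_{|J|=1}\|\dist(U^j,J)\|_{Q_{1,1}}$. By Lemma \ref{lem:bdd}, $d_0$ is as small as we wish if $L_0$ is large and $\eta_0$ is small. By Lemma \ref{lem:osc}, $d_{j+1}\to0$ as $d_j+\eta_0\to0$. We can therefore fix $L_0$ and $\eta_0$ so that $d_{j_0}\le\frac12$. This implies
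\begin{equation}\label{onestep}
\osc(U;Q_{\theta,\vartheta})\le M(\theta,\vartheta).
\end{equation}

Suppose that \eqref{Pi} holds with index $j$ throughout $Q_{7R_j,L_0T_j}(x,t)$. Apply \eqref{onestep} to the rescaling of $u$ by $(\rho,T_j)$ at $(x,t)$, for every $\rho\le R_j$. We obtain \eqref{Pi} with index $j+1$ at $(x,t)$. Since $\sum R_j\le2R$ and $\sum T_j\le2T$, part (i) follows with $L=2L_0+16$.

In case (ii), \eqref{gauge} and \eqref{theta} give $\eta(\rho,T_j)\le\eta_0$ for all $j$ and $\rho\le R_j$. Thus $\osc(u;Q_{R_i,T_i}(x,t))\le2^{-i}M$ for all $i$, where $M=M(R,T)$. Let $c_i(x,t)$ be the optimal constants. Then $|c_i-c_{i+1}|\le C2^{-i}M$, and $c_i(x,t)\to u(x,t)$ at Lebesgue points of $u(t)$. If $|x-x'|\le R_i$ and $|t-t'|\le T_i$, the two cylinders share a ball of radius $R_i/2$ at some time. Hence $|c_i(x,t)-c_i(x',t')|\le C2^{-i}M$. This proves (ii), with $\theta^\alpha=\frac12$.
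\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:A}}
By \eqref{etaF}, parts (i) and (ii) follow from the next proposition. It allows $Z\ne0$, which is needed for Theorem \ref{thm:B}.

\begin{prop}\label{prop:A}
Let $u$ be a local solution of \eqref{gen} in $B\times[0,T_*]$. Suppose $F=F_0+F_1$, where the pair $(F_0,Z)$ has a gauge $\Pi$. Assume one of the following:
\begin{enumerate}[(i)]
\item $m,p$ are as in Theorem \ref{thm:A}(i), and $|F_1|\le C|u|^p$;
\item $m>\frac{n+2}{n-2}$, $F_1=0$, and $u\in C([0,T_*];L^{n(m-1)/2}(B))$.
\end{enumerate}
Then $u$ is locally H\"older continuous in $B\times(0,T_*]$.
\end{prop}

\begin{proof}
All bounds below are locally uniform in $B\times(0,T_*]$. Put $\sigma_0=\frac{n-2}2$. In case (i) we have $\sigma_0\le\gamma$ and $c_1:=1-\frac12(p-1)\sigma_0>0$. Moreover,
\begin{equation}\label{morrey}
\Big(\fint_{B_\rho(x)}|u(t)|^{2^*}\Big)^{1/2^*}\le C\rho^{-\sigma}
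\end{equation}
holds with $\sigma=\sigma_0$. Whenever \eqref{morrey} holds, the condition $pm'\le2^*$ gives
\begin{equation}\label{etau}
\eta(\rho,T)\le C\Pi(\rho,M)+C(\rho^{2-p\sigma}/M)^{1/m},\qquad M=M(\rho,T).
\end{equation}
In case (ii) the last term is absent. In both cases $\eta(\rho,T)\to0$ as $\rho\to0$, for fixed $T$.

The orbit of $u$ is compact in $L^{2^*}$ in case (i), and in $L^{n(m-1)/2}$ in case (ii). Hence $\fint_{B_\rho(x)}|u(t)|^{m+1}=o(\rho^{-\lambda})$. For fixed small $T$, the rescaling $U$ by $(\rho,T)$ therefore tends to zero in $L^\infty(-2,0;L^{m+1}(B_2))$ as $\rho\to0$. Combine \eqref{cacc} with
\[
\max_{[-1,0]}|U|^{m+1}\le\int_{-1}^0\big(|U|^{m+1}+(m+1)|U|^m|U_t|\big)dt
\]
to get $\|U\|_{Q_{1,1}}\to0$. So \eqref{start} holds, around any point, for fixed small $T$ and all small $R$. In case (ii), or if $p\sigma<2$, the right-hand side of \eqref{etau} is a gauge, and Proposition \ref{prop:iter}(ii) finishes the proof.

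Suppose now that \eqref{morrey} holds with $\frac2p\le\sigma\le\sigma_0$. We show that it holds with $\sigma'=\sigma-c_1$. Finitely many such steps lead to $p\sigma<2$. Note that $2-p\sigma+\sigma'\ge c_1$, so $0<\sigma'<\gamma$.

Given a small $\varrho$, let $i$ be the largest index with $M(\varrho,T_i)\ge\varrho^{-\sigma'}$, and put $R=\theta^{-i}\varrho$. For $j\le i$,
\[
M(R_j,T_j)\ge\varrho^{-\sigma'}\ge R_j^{-\sigma'}.
\]
Taking $j=0$ shows that $R\to0$ as $\varrho\to0$. Also $M(\rho,T_j)\ge\rho^{-\sigma'}$ for $\rho\le R_j$. So \eqref{etau} gives $\eta(\rho,T_j)\le C\Pi(R,1)+CR^{c_1/m}\le\eta_0$.

By Proposition \ref{prop:iter}(i), the oscillation on cylinders of size $(\varrho,T_i)$ is at most $M(\varrho,T_i)\le C\varrho^{-\sigma'}$. Then \eqref{cacc} yields
\[
\varrho^2\fint_{B_{\varrho/2}(x)}|\nabla u(t)|^2\le C\varrho^{-2\sigma'}.
\]
The Sobolev--Poincar\'e inequality, summed over dyadic radii, gives \eqref{morrey} with $\sigma'$.
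\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iii)]
Here $n>\lambda$. Let $\rho_j=4^{-j}$. For $j\ge j_0$, take disjoint balls $B_{2\rho_j}(x_j)$ in a compact subset of $B\cap\cO$. With $0\ne\psi\in C_c^\infty(B_1)$, put
\[
u_0=\sum_{j\ge j_0}j\rho_j^{-\gamma}\psi\Big(\frac{x-x_j}{\rho_j}\Big).
\]
The $j$th term has Dirichlet integral $Cj^2\rho_j^{n-\lambda}$, and the integral of its $(m+1)$st power is $C'j^{m+1}\rho_j^{n-\lambda}$. So $u_0$ is small in $H^1\cap L^{m+1}$ when $j_0$ is large. Since $\int_{B_{2\rho}}|F|^{m'}\le C\rho^{n-2m'}\le C\rho^{n-\lambda}$, Lemma \ref{lem:frozen} gives
\[
\int_{B_{\rho_j}(x_j)}|u(t)-u_0|^{m+1}\le Cj^2\rho_j^{n-\lambda}.
\]
Hence $\rho_j^{\lambda-n}\int_{B_{\rho_j}(x_j)}|u(t)|^{m+1}\to\infty$. By H\"older's inequality, this is impossible if $u(t)\in L^{n(m-1)/2}_{\rm loc}(B)$.
\end{proof}

\section{The structure acoustics model}

\subsection{Removing the coupling}\label{sec:reduce}
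Choose coordinates $x=(x',x_3)$ and $d_0>0$ such that $\G\subset\{x_3=0\}$ and $\overline\G\times(0,d_0]\subset\Om$. Let $\phi_0\in C_c^\infty(-d_0,d_0)$ be a cutoff equal to $1$ near $0$. Given a weak solution, extend $w$ by $w_0$ for $t<0$. Define
\[
z(x,t)=\phi_0(x_3)\,w(x',t-x_3)\quad\text{on }\G\times(0,d_0),
\]
and $z=0$ elsewhere in $\Om$. Then $z\in C([0,T];H^1_{\G_0})$ and $z_t\in C([0,T];L^2)\cap L^{r+1}$, with $z(0)=\phi_0w_0$ and $z_t(0)=0$.

The terms containing $w_{tt}$ cancel in $z_{tt}-\partial_3^2z$, so that
\[
\partial_\nu z=w_t\ \text{ on }\G,\qquad\Box z:=z_{tt}-\Delta z=\big(2\phi_0'w_t-\phi_0''w-\phi_0\Delta w\big)(x',t-x_3).
\]
These identities hold weakly, as one sees by mollifying $w$ in time. No term arises over $\partial\G$, because $w(t)\in H^2_0(\G)$. Thus $v=u-z$ solves
\begin{equation}\label{v}
\begin{cases}
v_{tt}-\Delta v+g_1(v_t+z_t)=f(u)-\Box z&\text{in }\Om\times(0,T),\\
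v=0\ \text{ on }\G_0,\qquad\partial_\nu v=0\ \text{ on }\G.
\end{cases}
\end{equation}

Put $\cK=1+\sup_{[0,T]}(E+D)$. Then
\begin{equation}\label{z}
\|z\|_{C^{1/2}(\overline\Om\times[0,T])}+\sup_t\|\Box z\|_2\le C\cK,\qquad\int_0^T\!\!\int_{B_R(x)}(|z_t|-1)_+^{r+1}\le C\cK R,
\end{equation}
with $C$ independent of $T$. The H\"older bound follows from $H^2(\G)\subset C^{1/2}(\overline\G)$ and the inequality $|\psi|_\infty^2\le C|\psi|_2|\Delta\psi|_2$, applied to $\psi=w(t)-w(s)$. For the last bound, integrate first in $(x',t)$ at fixed $x_3$.

Near each point of $\overline\Om$, we turn $v$ into a local solution of \eqref{gen} with $Z=z_t$.
\begin{itemize}
\item Away from $\overline\G$, nothing needs to be done.
\item At a point of $\G$, reflect evenly in $x_3$, and take $\cO=\R^3$.
\item At a point of $\partial\G$, rotate about the $x_3$ axis and apply two shears, $x_3\mapsto x_3-\psi_1(x')$ and $x_2\mapsto x_2-\psi_2(x_1)$. Locally, $\Om$ becomes $\{x_3>0\}$ and $\G$ becomes $\{x_3=0,\ x_2>0\}$. Halve the polar angle in the $(x_2,x_3)$ plane, which moves $\G_0$ into $\{x_2=0\}$. Then reflect evenly in $x_3$, and take $\cO=\{x_2>0\}$.
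\end{itemize}
These changes of variables are bi-Lipschitz with constant Jacobian, so they preserve the form \eqref{gen}. Finitely many such charts cover $\overline\Om$. There is $R_*\in(0,1]$ such that the image of every point of $\overline\Om$, in some chart, is the center of a ball of radius $R_*$ inside that chart.

Since $r>m$, \eqref{z} and H\"older's inequality show that $Z$ contributes to $\eta(R,T)$ at most
\[
C\frac TM\Big(1+\cK(R^2T)^{-\frac1{r+1}}\Big)=C\Big(\frac{R^2}M\Big)^{\frac1m}+C\cK\Big(\frac{R^{2(r-m)}}{M^{r+m}}\Big)^{\frac1{m(r+1)}}.
\]
Put $\delta=\min\{\frac{m-2}m,\frac1{2m},\frac{2(r-m)}{m(r+1)}\}$. By \eqref{etaF} with $\ell=2$, the terms of \eqref{v} other than $f(u)$ have the gauge $C\cK R^\delta(1+1/M)$. On a time interval where $|f(u)|\le\Phi$, the whole equation has the gauge
\begin{equation}\label{Piv}
\Pi(R,M)=C\cK R^\delta(1+1/M)+C(\Phi R^2/M)^{1/m}.
\end{equation}
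We take $C\ge1$, so that $\Pi(R,M)\ge R$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Here $p<6/m'\le5$, and $|f(u)|\le C(1+|v|^p)$ because $z$ is bounded. Proposition \ref{prop:A}(i) applies to $v$ in each chart, and $z$ is H\"older continuous by \eqref{z}.
\end{proof}

\subsection{A comparison estimate}
\begin{lem}\label{lem:comp}
Let $0<\e\le e\le1$, and let $U$ be a local solution of \eqref{N} in $Q_{6/e,2}$ with
\begin{equation}\label{hol}
|U|\le1,\qquad|U(x,t)-U(x',t')|\le C_1(|x-x'|+|t-t'|)^\alpha.
\end{equation}
Let $0\le c\in C^1([-1,0])$ satisfy $V(\cdot,-1)\le c(-1)$. Put $\Sigma=(\bar F+b_1(-c')_+^m)_+$, and assume
\begin{equation}\label{err}
\iint_{Q_{1,1}(x,0)}\big(\cR+\Sigma^{m'}1_{\{V\ge c\}}\big)\le e\qquad\text{for }|x|\le4/e.
\end{equation}
Then $U(0,0)\le c(0)+Ce^\sigma$, where $C,\sigma>0$ depend only on $C_1$, $\alpha$ and the structure.
\end{lem}

\begin{proof}
Put $\rho=e^{-1/(2n+2\lambda)}$ and $S=\max_{[-1,0]}(V-c)$. Apply Lemma \ref{lem:max} with $\chi=1$ and $k\ge0$, so that $W_0=0$. For cutoffs supported in $B_{3\rho}$,
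\[
\int\zeta^\lambda\big(|\nabla(S-k)_+|^2+(S-k)_+^{m+1}\big)\le C\rho^ne+C\|\nabla\zeta\|_\infty^\lambda|\{S\ge k,\ \zeta>0\}|.
\]
For $H\ge1$, let $\tilde S(x)=H^{-1}\rho^\gamma S(\rho x)$. By \eqref{expo}, $\tilde S$ satisfies the inequality of Lemma \ref{lem:DG} in $B_2$, with a structural $K$ and the error $\rho^\lambda e\le1$. Taking $k=0$ above also gives $\int_{B_2}\tilde S_+^{m+1}\le CH^{-m-1}$. For a structural $H$, that lemma yields
\[
\int_{B_\rho}(S-2H\rho^{-\gamma})_+^2\le H^2\rho^{n+\lambda}e=H^2e^{1/2}.
\]
The function $\psi=(V(\cdot,0)-c(0)-2H\rho^{-\gamma})_+$ is bounded and H\"older continuous. Therefore $\psi(0)^{2+n/\alpha}\le C\int_{B_1}\psi^2\le Ce^{1/2}$. Finally, $|U-V|\le C_1e^\alpha$.
\end{proof}

\begin{prop}\label{prop:layer}
Put $L_1=L+1$. There are $\eta_1,C_1>0$, depending only on $\Om,\G,a,b,m,r$, with the following property. Suppose $|v|\le M=M(R,T)$ on $\Om\times[t_1,t_2]$, where $R\le1$, and suppose the gauge \eqref{Piv} for this interval satisfies $\Pi(R,M)\le\eta_1$.
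\begin{enumerate}[(i)]
\item For $x_0\in\overline\Om$ and $t_1+L_1T\le t\le t_2$, the rescaling of $v$ by $(R,T)$ at $(x_0,t)$, taken in a chart, satisfies \eqref{hol} in $Q_{R_*/(2R),2}$.
\item If $v$ is continuous on $\overline\Om\times[t_1,t_2]$, then
\[
\|v(t)\|_\infty\le\|v(t_1)\|_\infty+\tfrac14M\qquad\text{for }t_1\le t\le\min\{t_2,t_1+L_1T\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from Proposition \ref{prop:iter}(ii) if $\eta_1\le\min\{\eta_0,R_*/(2L)\}$.

For (ii), let $\mu=1-1/L_1$, and put
\[
s_j=t_1+\mu^j(t-t_1),\qquad T'_j=s_j-s_{j+1}=\frac{s_j-t_1}{L_1},\qquad R'_j=R\Big(\frac{T'_j}T\Big)^{m/2}.
\]
Then $M(R'_j,T'_j)=M$ and $R_j'\le\mu^jR$. Hence $\Pi_j:=\Pi(R'_j,M)\le\mu^{j\delta}\eta_1$. By (i), the rescaling $U$ by $(R'_j,T'_j)$ at any $(x_0,s_j)$ satisfies \eqref{hol}.

Apply Lemma \ref{lem:comp} to $\pm U$, with $e=\Pi_j^{1/8}$ and the constant level $c=\|v(s_{j+1})\|_\infty/M+C_1e^\alpha$. For small $\eta_1$, we have $6/e\le R_*/(2R'_j)$ because $R'_j\le\Pi_j$, and \eqref{err} follows from \eqref{defect2}. Thus, for some $\sigma'>0$,
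\[
\|v(s_j)\|_\infty\le\|v(s_{j+1})\|_\infty+CM(\mu^{j\delta}\eta_1)^{\sigma'}.
\]
Sum over $j$, use the continuity of $v$ at $t_1$, and take $\eta_1$ small.
\end{proof}

By (i) with small $R$, a bounded $v$ is locally H\"older continuous in $\overline\Om\times(t_1,t_2]$.

\subsection{Completion of the proofs of Theorems \ref{thm:C} and \ref{thm:D}}
\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Step 1: truncation.} Let $E(0)+\|u_0\|_\infty\le K$. Choose $N_1$ so that $E\le K+1$ implies $|w|_\infty\le N_1$, and put $N=2K+3N_1+1$. Modify $f,h$ outside $[-N,N]$ so that they have compact support. Theorem \ref{thm:BR} applies to the modified system with $p=q=1$.

By \eqref{energy}, there is $t_0\in(0,1]$ such that $E+D\le K+1$ on $[0,t_0]$ whenever the initial energy is at most $K+\frac12$. Then $|w|,|z|\le N_1$. We claim that, after decreasing $t_0$ in terms of $K$,
\begin{equation}\label{claim}
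|v|\le\max\{1,2\|v(0)\|_\infty\}\qquad\text{on }\Om\times[0,t_0].
\end{equation}
This gives $|u|\le N$, so $(u,w)$ solves the original system.

\emph{Step 2: proof of \eqref{claim}.} Let $\Delta$ carry the boundary conditions of \eqref{v}. Suppose first that $v_0=v(0)$ and $v_1=v_t(0)$ lie in its domain, and that $v_0,v_1,\Delta v_0,\Delta v_1$ are bounded. For $t\le0$, put $Z=0$ and $v=\psi(t)(v_0+tv_1)$, where $\psi$ is smooth, equals $1$ near $0$, and vanishes for $t\le-1$. The extended function solves \eqref{v} on $(-\infty,t_0]$, with a right-hand side bounded in $L^2(\Om)$. So the extended equation has a gauge.

Apply Lemma \ref{lem:frozen} on $[-1,t_0]$ in each chart. The terms containing $F$ and $Z$ are $O(\rho^{3-2m'})$ and $O(\rho)$, by \eqref{z}. Both are $O(\rho^{3-\lambda})$. Hence $\|v\|_Q\le C\rho^{-\gamma}$ on cylinders of small radius $\rho$ and of \emph{any} length. Thus \eqref{start} holds for some large $T\ge t_0$ and all small $R$. By Proposition \ref{prop:iter}(ii), $v$ is continuous on $\overline\Om\times[0,t_0]$.

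Let $M$ be the maximum of $|v|$ on this set, and suppose $M\ge1$. Take $T=t_0$ and $R^2=t_0^m/M^{m-1}\le t_0^m$. On $[0,t_0]$, the constants $\cK,\Phi$ in \eqref{Piv} are bounded in terms of $K$. So $\Pi(R,M)\le\eta_1$ for small $t_0$. Proposition \ref{prop:layer}(ii) gives $M\le\|v_0\|_\infty+M/4$, which proves \eqref{claim}.

For general data, keep $(w_0,w_1)$ and put
\[
v_0^j=(1-\Delta/j)^{-1}v(0),\qquad v_1^j=(1-\Delta/j)^{-1}\big(u_11_{\{|u_1|\le j\}}\big).
\]
By the weak maximum principle, these data are of the kind just treated, and $\|v_0^j\|_\infty\le\|v(0)\|_\infty$. Also $(v_0^j+\phi_0w_0,v_1^j)\to(u_0,u_1)$ in $H^1\times L^2$. Continuous dependence gives \eqref{claim}.

Two bounded solutions on a compact time interval solve a common truncated system. So uniqueness, \eqref{energy} and continuous dependence follow from Theorem \ref{thm:BR}. H\"older continuity follows from Proposition \ref{prop:layer}(i) and \eqref{z}. By continuation, if $T_{\max}<\infty$, then $E(t)+\|u(t)\|_\infty\to\infty$ as $t\to T_{\max}$.

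\emph{Step 3: the energy in cases (a) and (b).} Suppose $T_{\max}<\infty$. In case (a), put
\[
Y=1+E+\|u\|_{m+1}^{m+1}+|w|_{r+1}^{r+1}.
\]
In case (b), replace $\|u\|_{m+1}^{m+1}$ by $\int_\Om\big(C-\int_0^uf\big)$, with $C$ so large that the integrand is nonnegative. As in \cite{GT}, \eqref{energy} and Young's inequality give $Y'+\frac12D'\le CY$. Thus $\cK$ is finite on $[0,T_{\max})$, and $v$ must be unbounded.

\emph{Step 4: case (a).} Let $t_1=T_{\max}-\tau>0$, and let $t_2\to T_{\max}$. Then $M=\max_{[t_1,t_2]}\|v\|_\infty\to\infty$, and we may take $\Phi=CM^m$. With $T=\tau$ and $R^2=\tau^m/M^{m-1}$, we get $\Pi(R,M)\le C\tau+o(1)$. For small $\tau$, Proposition \ref{prop:layer}(ii) gives $M\le\|v(t_1)\|_\infty+M/4$, a contradiction.

\emph{Step 5: rescaling at a maximum.} In this step we use only that $|f(s)|\le C(1+|s|^p)$ with $p>1$, that $\cK$ is finite on $[0,T_{\max})$, and that $v$ is unbounded. The case $T_{\max}=\infty$ is allowed.

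Fix $t_1\in(0,T_{\max})$. For large $M$, let $t_2$ be the first time after $t_1$ at which $\|v\|_\infty=M$, and let $|v(x_2,t_2)|=M$. Put $R^2=\kappa M^{1-p}$, and define $T$ by $M(R,T)=M$. Then $\Pi(R,M)\le C\kappa^{1/m}+o(1)\le\eta_1$, for a fixed small $\kappa$ and all large $M$. By Proposition \ref{prop:layer}(ii), $t_2>t_1+L_1T$. Therefore the rescaling $U$ at $(x_2,t_2)$ satisfies
\begin{equation}\label{peak}
|U(0,0)|=1,\qquad\text{and \eqref{hol} holds in }Q_{R_*/(2R),2}.
\end{equation}

\emph{Step 6: case (b).} By symmetry, assume $U(0,0)=1$. The right-hand side of the rescaled equation is $F=-\kappa c_f|U|^{p-1}U+F_2$. As $M\to\infty$, we have $\e\to0$, $F_2\to0$ in $L^{m'}$ and $Z\to0$ in $L^{m+1}$, uniformly on unit cylinders. By \eqref{hol}, the quantity $\varphi$ in \eqref{defect} also tends to zero. Hence $\cR\to0$ in $L^1$, uniformly on the cylinders in \eqref{err}.

Fix $\mu\in(0,\frac12]$ with $b_1\mu^m\le4^{-p}\kappa c_f$, and let $c(t)=1-\mu(t+1)$. Where $V\ge c$, we have $U\ge\frac14$ throughout the averaging interval, once $M$ is large. There $\Sigma\le|\bar F_2|$. Thus, for any fixed $e\in(0,1]$, Lemma \ref{lem:comp} applies when $M$ is large. It gives $1\le1-\mu+Ce^\sigma$, which is false for small $e$.
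\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Since $f$ is homogeneous and $p<5$, weak solutions are unique by Theorem \ref{thm:BR}. If $u_0$ is bounded, the solution of Theorem \ref{thm:FGR} therefore agrees on $[0,T_{\max})$ with that of Theorem \ref{thm:C}. Moreover, $\cK$ is finite on $\R^+$, so $v$ is bounded in $L^6(\Om)$.

Suppose that $v$ is unbounded on $\Om\times[0,T_{\max})$. By \eqref{peak}, $|U(\cdot,0)|\ge\frac12$ on a ball of fixed radius. Hence
\[
\|v(t_2)\|_6^6\ge C^{-1}M^6R^3=C^{-1}\kappa^{3/2}M^{\frac32(5-p)}\to\infty,
\]
a contradiction. So $T_{\max}=\infty$ and $u\in L^\infty(\Om\times\R^+)$. If $m\le5$ and $u_0$ is arbitrary, then $u(\frac12)$ is bounded by Theorem \ref{thm:B}, and the same argument applies from $t=\frac12$.

In either case, Proposition \ref{prop:layer}(i), with a fixed small $R$, and \eqref{z} bound $u(t)$ in $C^\alpha(\overline\Om)$ uniformly for $t\ge1$. Interpolation gives
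\[
\|u(t)\|_\infty^{2+3/\alpha}\le C\|u(t)\|_2^2\le CE(t).\qedhere
\]
\end{proof}

\end{document}
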